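\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\tB}{\tilde B}
\newcommand{\td}{\tilde d}
\newcommand{\IC}{\mathcal{IC}}
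\newcommand{\eu}[1]{\langle #1\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\dimv}{\operatorname{\underline{dim}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Supports of triangular bases in all seeds]{Nakajima's quiver varieties over finite fields and supports of triangular bases in all seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berenstein and Zelevinsky attached a triangular basis to every quantum cluster algebra that has an acyclic seed. We determine the support of each basis element, and the leading term of each of its Laurent coefficients, in every seed, acyclic or not. The rank and the skew-symmetrizable exchange matrix are arbitrary. The support consists of the dimension vectors of submodules of a random module over the cluster-tilted algebra of the seed. In rank 2 this proves the whole support conjecture of Lee, Li, Rupel and Zelevinsky, whose skew-symmetric case is due to Li. We also show that the triangular basis need not be positive.
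\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quantum cluster algebra \cite{BZ1} with an acyclic seed has a distinguished bar-invariant basis, the triangular basis of Berenstein and Zelevinsky \cite{BZ2}. Its elements are Laurent polynomials in every cluster. They are defined by a recursion of Kazhdan--Lusztig type, which does not show which monomials occur. This paper determines those monomials. The definitions are recalled in \S2.

The question was first raised for the rank-2 algebras $\cA_v(b,c)$, whose triangular basis elements have the form
$$C[a_1,a_2]=\sum_{p,q}e(p,q)X^{(bp-a_1,cq-a_2)}.$$
Let $\Phi^{im}_+$ be the set of $(a_1,a_2)\in\ZZ^2_{>0}$ with $ca_1^2-bca_1a_2+ba_2^2\le0$.

\begin{conjecture}[{\cite[Conjecture 11]{LLRZ}}]\label{conj}
Let $(a_1,a_2)\in\Phi^{im}_+$, $0\le p\le a_2$ and $0\le q\le a_1$. Then $e(p,q)\ne0$ exactly when
$$D(p,q)=ca_1q+ba_2p-bp^2-bcpq-cq^2\ge0.$$
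\end{conjecture}

Li \cite{Li1} proved this for $b=c$. He showed moreover that $e(p,q)$ is then monic of degree $D(p,q)$, with nonnegative and unimodal coefficients. Later he obtained a bound on the support for bipartite seeds of higher rank \cite{Li2}. For cluster monomials in acyclic skew-symmetric seeds, see also \cite{Fei}.

Our main theorem drops the restrictions on the rank, on the symmetrizer and on the seed. Let $\cA$ be a quantum cluster algebra with an acyclic initial seed. Let $\tB=(b_{ij})$ be its $m\times n$ exchange matrix, with columns $b_k$ and symmetrizer $d_1,\dots,d_n$, and let $\{C_a\}_{a\in\ZZ^m}$ be the triangular basis. Write $\NN=\ZZ_{\ge0}$ and $[x]_+=\max(x,0)$, componentwise for vectors. For $a\in\ZZ^m$ put
\begin{equation}\label{eq:g}
\mu=([-a_1]_+,\dots,[-a_n]_+),\qquad g=a+\sum_{k\le n}\mu_k[b_k]_+ .
\end{equation}
For $\alpha,\beta\in\ZZ^n$ and any $g\in\ZZ^m$ put
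$$\eu{\alpha,\beta}=\sum_{i\le n}d_i\alpha_i\beta_i-\sum_{i,j\le n}d_i[b_{ij}]_+\alpha_i\beta_j,\qquad g(\alpha)=\sum_{i\le n}d_ig_i\alpha_i .$$

Fix a finite field $\FF$, and let $\FF_s$ be its extension of degree $s$. \emph{We only use degrees $s\equiv1\pmod{s_0}$, where $s_0$ is sufficiently divisible.} Let $H$ be the hereditary $\FF$-algebra of the initial seed (\S3). Its Euler form is $\eu{\,,}$, and we denote its indecomposable injective modules by $I_k$. Put
\begin{equation}\label{eq:IJ}
I=\bigoplus_k I_k^{\mu_k},\qquad J=\bigoplus_k I_k^{\mu_k+g_k},\qquad \bV=\Hom_H(I,J).
\end{equation}
A point $f\in\bV(\FF_s)$ is a complex $M_f$ of $H\otimes\FF_s$-modules in degrees $0,1$.

Now let $t$ be any seed, with exchange matrix $\tB_t$ and normalized Laurent monomials $X_t^x$. It corresponds to a cluster-tilting object $T=T_1\oplus\dots\oplus T_n$ of the cluster category \cite{BMRRT}; see \S\ref{sec:seeds}. With $F=\tau^{-1}[1]$ and morphisms taken in the derived category,
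$$N_f=N_f^0\oplus N_f^1=\Hom(T,M_f)\oplus\Hom(T,FM_f)$$
is a graded module over the cluster-tilted algebra $\Gamma=\Gamma^0\oplus\Gamma^1=\Hom(T,T)\oplus\Hom(T,FT)$. For the initial seed, $\Gamma=H$ and $N_f=N_f^0=\ker f$. A $\Gamma$-module $L$ is the direct sum of its components $L_j$ at the $T_j$, and $\dimv L=(\dim_{\FF_s}L_j/d_j)_j$. For a graded submodule $L\subseteq N_f$ define $\alpha,\beta\in\ZZ^n$ by
\begin{equation}\label{eq:ab}
\eu{T_j,\alpha}=\dim L^0_j,\qquad \eu{T_j,\beta}=-\dim (N_f^1/L^1)_j\qquad(1\le j\le n),
\end{equation}
and put
\begin{equation}\label{eq:Delta}
\Delta(L)=\Delta(\alpha,\beta)=g(\beta)-g(\alpha)-\eu{\alpha,\alpha}-\eu{\beta,\beta}+\eu{\beta,\alpha}-\eu{\alpha,\beta}.
\end{equation}

\begin{theorem}\label{main}
Let $a\in\ZZ^m$ and let $t$ be any seed of $\cA$. There are $u\in\ZZ^m$ and an expansion
$$C_a=\sum_{\nu\in\NN^n}e_t(\nu)\,X_t^{\,u-\tB_t\nu}$$
such that the following holds for each $\nu$, for a suitable dense open subset $\Omega\subseteq\bV$ and a suitable $s_0$.

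{\rm(i)} If $e_t(\nu)=0$, then no $N_f$ with $f\in\Omega(\FF_s)$ has a submodule of dimension vector $\nu$. If $e_t(\nu)\ne0$, then the proportion of $f\in\Omega(\FF_s)$ for which $N_f$ has such a submodule is bounded away from zero as $s\to\infty$.

{\rm(ii)} The pairs $(f,L)$, with $f\in\Omega(\FF_s)$ and $L\subseteq N_f$ a graded submodule of dimension vector $\nu$, are the $\FF_s$-points of a disjoint union of geometrically irreducible varieties $Z_1,\dots,Z_l$. Each $Z_i$ dominates $\Omega$, and $\Delta$ is constant on it. If $e_t(\nu)\neq0$, then
$$\deg e_t(\nu)=\max_i\big(2\dim Z_i-2\dim\Omega-\Delta(Z_i)\big),$$
and the leading coefficient of $e_t(\nu)$ is the number of $i$ that attain the maximum.
\end{theorem}

Rational points are needed in this statement, as \S\ref{ex:rat} shows. For quivers they can be avoided.

\begin{corollary}\label{cor:sym}
Suppose that all $d_k=1$. Then $e_t(\nu)\ne0$ if and only if $N_f$ has a submodule of dimension vector $\nu$ for general $f\in\bV(\overline\FF)$.
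\end{corollary}

In an acyclic seed the criterion is numerical for every symmetrizer. Any acyclic seed can serve as the initial one \cite[Theorem 1.6]{BZ2}. Following Schofield \cite{Sch}, define a relation on $\NN^n$ recursively: $\mu\hookrightarrow\mu$ always, and for $\gamma\ne\mu$,
$$\gamma\hookrightarrow\mu\iff \gamma\le\mu\ \text{ and }\ \eu{\gamma',\mu-\gamma}\ge0\ \text{ for all }\gamma'\hookrightarrow\gamma .$$

\begin{corollary}\label{cor:acyclic}
Write $C_a=\sum_\gamma e(\gamma)X^{g-\tB\gamma}$ in the initial seed. Then $e(\gamma)\ne0$ if and only if $\gamma\hookrightarrow\mu$. In that case $e(\gamma)$ is monic of degree $\eu{\gamma,\mu-\gamma}$.
\end{corollary}

\begin{corollary}\label{cor:rank2}
Conjecture \ref{conj} holds for all $b,c$. If $D(p,q)\ge0$, then $e(p,q)$ is monic of degree $D(p,q)$.
\end{corollary}

Li's theorem also says that the exponents of $e(p,q)$ form an arithmetic progression and that its coefficients are positive. Neither property holds in our generality.

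\begin{proposition}\label{prop:neg}
{\rm(a)} In $\cA_v(2,3)$, the element $C[3,4]$ has $e(1,1)=v^{-6}+v^{-2}+1+v^2+v^6$. Also, the triangular basis of $\cA_v(2,3)$ has a structure constant with a negative coefficient.

{\rm(b)} There is an acyclic seed of rank $3$ in which a triangular basis element has the Laurent coefficient $v^{-6}+2v^{-2}-1+2v^2+v^6$.
\end{proposition}

Part (a) disproves the strong positivity conjectured in \cite[\S5]{LLRZ}. Negative structure constants for dual canonical bases of finite type are found in \cite{Ja}. We do not decide whether the $e(p,q)$ have nonnegative coefficients in rank 2 when $b\ne c$.

The proof of Theorem \ref{main} does not estimate the stalks of intersection cohomology complexes as \cite{Li1} does. It shows that $C_a$ is, to leading order, the mean of the quantum cluster characters of the complexes $M_f$. In every seed the coefficients of these characters are weighted point counts, so nothing cancels in the mean. Several ingredients come from earlier work. The link between cluster characters and quiver varieties through the Fourier transform is due to Nakajima \cite{Na} and Kimura--Qin \cite{KQ} in the skew-symmetric case. The use of a twisted Frobenius map for symmetrizable data follows Lusztig \cite{Lu}. The description of a change of seed by a torsion pair in a Hall algebra follows Nagao \cite{Ng}.

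In \S2 we characterize the triangular basis by a product of quantum dilogarithms. In \S3 we expand quantum cluster characters in an arbitrary seed. In \S4 and \S5 we use graded quiver varieties to expand them in the triangular basis. The theorem and its corollaries are proved in \S6. The examples in \S7 prove Proposition \ref{prop:neg}. Two technical proofs are deferred to \S8.

\section{Quantum cluster algebras and triangular bases}

\subsection{Triangular bases}
We use the conventions of \cite{BZ2}. The quantum torus has the $\ZZ[v^{\pm1}]$-basis $X^x$, $x\in\ZZ^m$, with $X^xX^y=v^{\Lambda(x,y)}X^{x+y}$. The form $\Lambda$ is skew-symmetric and satisfies $\Lambda(b_k,x)=d_kx_k$. The bar-involution inverts $v$ and fixes each $X^x$. By acyclicity we may assume that $b_{ij}\le0$ for $i<j\le n$. Let $\epsilon_k$ be the unit vectors and $\epsilon_k'=-\epsilon_k+[b_k]_+$. Mutation at $k$ produces $X_k'=X^{\epsilon'_k}+X^{\epsilon_k'-b_k}$.

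With $\mu,g$ as in \eqref{eq:g}, the \emph{standard monomial} $E_a$ is the product
$$X^{a+\sum_k\mu_k\epsilon_k}(X_1')^{\mu_1}\cdots(X_n')^{\mu_n},$$
rescaled by a power of $v$ so that $X^g$ has coefficient $1$. The \emph{triangular basis} consists of the unique bar-invariant elements $C_a\in E_a+\sum_{a'}v\ZZ[v]E_{a'}$ \cite[Theorem 1.4]{BZ2}. The difference $g_i-a_i$ depends only on $a_1,\dots,a_{i-1}$, so $a\mapsto g$ is a bijection of $\ZZ^m$. We write $C(g)=C_a$.

\subsection{A characterization}
For $\gamma\in\ZZ^n$ put $Y^\gamma=X^{-\tB\gamma}$. Then
\begin{equation}\label{eq:comm}
X^gY^\gamma=v^{g(\gamma)}X^{g-\tB\gamma}=v^{2g(\gamma)}Y^\gamma X^g,\qquad
Y^\alpha Y^\beta=v^{\eu{\beta,\alpha}-\eu{\alpha,\beta}}Y^{\alpha+\beta}.
\end{equation}
The \emph{completed torus} consists of the sums $\sum c_xX^x$, with $c_x\in\CC((v))$, that are supported on finitely many sets $g-\tB\NN^n$. Let $\cL$ be the subspace in which all $c_x\in\CC[[v]]$. For $k\le n$ put $w=v^{d_k}$, $Y_k=X^{-b_k}$ and
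$$\EE_k=\prod_{j\ge0}(1+w^{2j+1}Y_k)=\sum_{p\ge0}\frac{w^{p^2}Y_k^p}{\prod_{j=1}^p(1-w^{2j})},\qquad\text{so that}\quad
\EE_k^{-1}=\sum_{p\ge0}\frac{(-w)^{p}Y_k^p}{\prod_{j=1}^p(1-w^{2j})}.$$
Define $A=\EE_1\cdots\EE_n$. Since $\Lambda(b_i,b_j)=d_ib_{ij}\ge0$ for $i>j$, we have
\begin{equation}\label{eq:Ainv}
A^{-1}=\EE_n^{-1}\cdots\EE_1^{-1}\in1+v\cL .
\end{equation}

\begin{lemma}\label{lem:std}
We have $E_aA^{-1}\in X^g+v\cL$.
\end{lemma}

The proof is in \S\ref{pf:std}. A related comparison of standard monomials appears in \cite{Qin}.

\begin{lemma}\label{lem:char}
The element $C(g)$ is the only element $C$ of the completed torus whose coefficients are bar-invariant Laurent polynomials and which satisfies $CA^{-1}\in X^g+v\cL$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:std}, $C(g)$ has these properties. Suppose that $C\ne C(g)$ has them too. Order the exponents by $x-\tB\gamma\preceq x$ for $\gamma\in\NN^n$; this is a partial order because $\tB$ has rank $n$. At a maximal exponent of $C-C(g)$, the coefficient is unchanged by multiplication with $A^{-1}$. It is therefore a bar-invariant Laurent polynomial in $v\CC[[v]]$, hence zero, a contradiction.
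\end{proof}

\section{Quantum cluster characters in an arbitrary seed}

Let $H$ be the tensor algebra of the species with the field $\FF_{d_i}$ at the vertex $i\le n$ and, for $b_{ij}>0$, with $\gcd(b_{ij},|b_{ji}|)$ copies of the bimodule $\FF_{\operatorname{lcm}(d_i,d_j)}$ from $i$ to $j$. We require that all $d_i$ divide $s_0$. Then $H\otimes\FF_s$ is the algebra of the same description over $\FF_s$. In this section we fix $s$, work with modules over $H\otimes\FF_s$, and specialize
$$v=|\FF_s|^{-1/2}.$$
This makes sense for $A$, whose coefficients are rational functions with poles only at $0$ and roots of unity.

\subsection{Counting modules}
For a module $U$ of dimension vector $\gamma$ put $[U]=v^{-\eu{\gamma,\gamma}}|\Aut U|^{-1}Y^\gamma$. Sums over modules run over isomorphism classes. Let $h$ be a function on isomorphism classes of short exact sequences, and let $\bar h(U',U'')$ be its mean over $\Ext^1(U'',U')$. Then
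\begin{equation}\label{eq:hall}
\sum_U\sum_{U'\subseteq U}h(U'\subseteq U)\,[U]=\sum_{U',U''}\bar h(U',U'')\,[U'][U''].
\end{equation}
Indeed, by Riedtmann's formula each extension class is counted on the left with the weight $(|\Hom(U'',U')||\Aut U'||\Aut U''|)^{-1}$, and \eqref{eq:comm} accounts for the powers of $v$.

Every module has a unique filtration whose successive quotients, from the bottom, are supported at $1,2,\dots,n$. So \eqref{eq:hall} gives $A=\sum_U[U]$. Likewise, for a torsion pair $(\cT,\cF)$,
\begin{equation}\label{eq:fact}
A=A_+A_-,\qquad A_+=\sum_{U\in\cT}[U],\quad A_-=\sum_{U\in\cF}[U].
\end{equation}

Let $g\in\ZZ^m$, and let $I,J$ be any injective modules with $\eu{-,J}-\eu{-,I}=g(-)$, for example those in \eqref{eq:IJ}. The \emph{quantum cluster character} of $f:I\to J$ is
\begin{equation}\label{eq:cc}
X_f=\sum_\gamma v^{-g(\gamma)-\eu{\gamma,\gamma}}\,|\Gr_\gamma(\ker f)|\,X^{g-\tB\gamma},
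\end{equation}
where $\Gr_\gamma$ denotes the set of submodules of dimension vector $\gamma$. Let $M=M_f$ be the complex $I\to J$ in degrees $0,1$. Sorting the maps $U\to\ker f$ by their kernels, we obtain from \eqref{eq:hall}
\begin{equation}\label{eq:AX}
AX_f=\sum_U|\Hom(U,M)|\,[U]X^g .
\end{equation}

\subsection{Conjugation by a torsion-free class}
Fix a torsion pair $(\cT,\cF)$. The complex $\tau^{-1}M$ lies in degrees $-1,0$. Put $M^+=H^0(M)$ and $M^-=H^0(\tau^{-1}M)$. For a module $U$ we have
$$\Hom(U,M)=\Hom(U,M^+),\qquad \Hom(U,M[1])^*\cong\Hom(\tau^{-1}M,U)=\Hom(M^-,U),$$
where the isomorphism is Serre duality.

\begin{definition}
An \emph{orthogonal pair} consists of maps $\phi^+:U^+\to M$ and $\phi^-:\tau^{-1}M\to U^-$ with $U^+\in\cT$, $U^-\in\cF$ and $\phi^-\circ\tau^{-1}\phi^+=0$. It is \emph{reduced} if $\ker(U^+\to M^+)\in\cF$ and $\coker(M^-\to U^-)\in\cT$. We write $\alpha=\dimv U^+$ and $\beta=\dimv U^-$.
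\end{definition}

\begin{proposition}\label{prop:conj}
With $\Delta$ as in \eqref{eq:Delta},
$$A_-X_fA_-^{-1}=\sum v^{\Delta(\alpha,\beta)}X^{g-\tB(\alpha+\beta)},$$
where the sum is over the isomorphism classes of reduced orthogonal pairs.
\end{proposition}
\begin{proof}
We apply \eqref{eq:hall} to \eqref{eq:AX}, using the torsion sequence $0\to U^+\to U\to U^-\to0$ of $U$. Fix $U^\pm$ and $\phi^+:U^+\to M$, and let $\rho$ be the cardinality of the image of
$$\phi^+_*:\Ext^1(U^-,U^+)\to\Hom(U^-,M[1]).$$
The map $\phi^+$ extends to $U$ if and only if $\phi^+_*$ kills the class of the sequence, and then it extends in $|\Hom(U^-,M)|$ ways. So the mean number of extensions of $\phi^+$ is $|\Hom(U^-,M)|/\rho$. The transpose of $\phi^+_*$ is $\phi^-\mapsto\phi^-\circ\tau^{-1}\phi^+$. So the number of $\phi^-$ orthogonal to $\phi^+$ is $|\Hom(U^-,M[1])|/\rho$. The first number is $v^{2g(\beta)}$ times the second, and $v^{2g(\beta)}[U^-]X^g=X^g[U^-]$. Hence
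\begin{equation}\label{eq:pairs}
AX_f=\sum_{U^+\in\cT,\ U^-\in\cF}\#\{\text{orthogonal pairs }(\phi^+,\phi^-)\}\ [U^+]X^g[U^-].
\end{equation}

Given $\phi^\pm$, let $\bar U^+$ be the quotient of $U^+$ by the torsion part of $\ker\phi^+$. Let $\bar U^-$ be the kernel of the map from $U^-$ to the torsion-free quotient of $\coker\phi^-$. The induced maps $\bar\phi^\pm$ satisfy the two conditions of reducedness. Conversely, any extension of $\bar U^+$ by a submodule in $\cT$, and any extension of a module in $\cF$ by $\bar U^-$, lead back to $\bar\phi^\pm$. Since $H$ is hereditary, $\Ext^1(U^-,U^+)\to\Ext^1(\bar U^-,\bar U^+)$ is onto. Its transpose is thus injective, and it sends $\bar\phi^-\circ\tau^{-1}\bar\phi^+$ to $\phi^-\circ\tau^{-1}\phi^+$. So $\phi^\pm$ are orthogonal if and only if $\bar\phi^\pm$ are.

By \eqref{eq:hall} we get $AX_f=A_+\Sigma A_-$, where $\Sigma$ is the sum \eqref{eq:pairs} restricted to reduced pairs. Thus $\Sigma=A_-X_fA_-^{-1}$ by \eqref{eq:fact}. As $\Hom(\cT,\cF)=0$, the group $\Aut U^+\times\Aut U^-$ acts freely on reduced pairs. Each orbit contributes $v^{-\eu{\alpha,\alpha}-\eu{\beta,\beta}}Y^\alpha X^gY^\beta$, which is the stated term.
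\end{proof}

\subsection{Seeds}\label{sec:seeds}
We quote two results.

\begin{theorem}[{Rupel \cite[Theorem 1.1 and its proof]{Ru}}]\label{thm:rupel}
For every seed $t$ there is an object $R=R_1\oplus\dots\oplus R_n$ of the derived category with $\Hom(R,R[1])=0$ and the following properties. The $R_j$ are pairwise nonisomorphic, and each is an indecomposable module or some $I_k[-1]$. The $j$-th cluster variable of $t$ specializes to the character \eqref{eq:cc} of an injective resolution of $R_j$, for some exponent $g^{(j)}\in\ZZ^m$.
\end{theorem}

The coefficients of a cluster variable are bar-invariant and do not depend on the frozen variables \cite{Tr}. So the theorem holds for every $\tB$, and for either sign in $v=|\FF_s|^{\pm1/2}$. Rigid modules are determined by their dimension vectors, so $R$ is compatible with the extension from $\FF$ to $\FF_s$.

The object $T=\tau^{-1}R$ is a two-term complex of projectives with $n$ summands and $\Hom(T,T[1])=0$, that is, a two-term silting complex. This is the object $T$ of the introduction. Serre duality gives $g^{(j)}(-)=\eu{T_j,-}$.

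\begin{theorem}[\cite{HKM,BZh}]\label{thm:silting}
The classes $\cT=\{U\mid\Hom(T,U[1])=0\}$ and $\cF=\{U\mid\Hom(T,U)=0\}$ form a torsion pair, and $\cT$ consists of the quotients of direct sums of copies of $H^0(T)$. The complexes with $H^0\in\cT$ and $H^{>0}=0$ form the aisle of a $t$-structure, whose heart $\cB$ has the torsion pair $(\cF[1],\cT)$. The functor $\Hom(T,-)$ factors through $H^0_\cB$ and is an equivalence from $\cB$ to the category of $\Gamma^0$-modules.
\end{theorem}

From now on we use this torsion pair. Let $G$ be the matrix with columns $g^{(1)},\dots,g^{(n)}$, $\epsilon_{n+1},\dots,\epsilon_m$.

\begin{lemma}\label{lem:seed}
We have $G\in GL_m(\ZZ)$, and there is $K\in GL_n(\ZZ)$ with $G\tB_t=\tB K$ and $g^{(j)}(K\nu)=d_j\nu_j$. If $C=\sum_xc_xX_t^x\in\cA$, then $A_-CA_-^{-1}=\sum_xc_xX^{Gx}$ after specialization.
\end{lemma}
\begin{proof}
We have $\Hom(\cT,R_j)=0$ by Serre duality, and $\Hom(\tau^{-1}R_j,\cF)=0$. So the only reduced pair for $M=R_j$ has $U^\pm=0$. By Proposition \ref{prop:conj}, conjugation by $A_-$ sends the $j$-th cluster variable of $t$ to $X^{g^{(j)}}$. It fixes the frozen variables. Comparing commutation relations, we see that the form of the seed $t$ is $\Lambda_t(x,y)=\Lambda(Gx,Gy)$. The last assertion follows by clearing denominators.

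Let $b^t_k$ be the $k$-th column of $\tB_t$. Mutation of $t$ at $k$ gives a cluster variable $X_t^x+X_t^{x-b^t_k}$. It is a cluster character, so the exponents of its conjugate lie in one coset of $\tB\ZZ^n$. Hence $G\tB_t=\tB K$ for an integer matrix $K$, and
$$g^{(j)}(K\nu)=\Lambda(\tB K\nu,g^{(j)})=\Lambda_t(\tB_t\nu,\epsilon_j)=d_j\nu_j .$$
Taking determinants gives $\det G\det K=1$.
\end{proof}

\begin{lemma}\label{lem:graded}
Isomorphism classes of reduced orthogonal pairs for $M_f$ correspond bijectively to graded submodules $L\subseteq N_f$, in such a way that \eqref{eq:ab} holds.
\end{lemma}

The proof is in \S\ref{pf:graded}. By \eqref{eq:ab} and Lemma \ref{lem:seed}, $\alpha+\beta=K(\dimv L-\dimv N_f^1)$. So Proposition \ref{prop:conj} becomes
\begin{equation}\label{eq:seedchar}
A_-X_fA_-^{-1}=\sum_{L\subseteq N_f\text{ graded}}v^{\Delta(L)}X^{G(u_f-\tB_t\dimv L)},\qquad u_f=G^{-1}g+\tB_t\dimv N_f^1 .
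\end{equation}

\section{Nakajima's graded quiver varieties over finite fields}

The algebra $H\otimes\overline\FF$ is the path algebra of an acyclic quiver $Q$. This quiver has $d_k$ vertices over $k$, which Frobenius permutes cyclically. We identify $\ZZ^n$ with the invariant vectors in $\ZZ^{Q_0}$. The Euler form of $Q$ then extends $\eu{\,,}$.

Keep $g,I,J$ as in \eqref{eq:cc}, and let $P$ be the projective module whose top is the socle of $J$. Then $\Hom(P,U)^*\cong\Hom(U,J)$ naturally in $U$. In particular $\bE=\Hom(P,I)$ is dual to $\bV=\Hom(I,J)$, and for $U\subseteq I$ the annihilator of $\Hom(P,U)$ is $\{f: f|_U=0\}$. For $\gamma,\alpha\in\NN^{Q_0}$ define, as in \cite{Na,KQ},
$$\mathfrak M_\gamma=\{(U,\xi)\in\Gr_\gamma(I)\times\bE\mid\im\xi\subseteq U\},\qquad \bE_\alpha=\{\xi\in\bE\mid\dimv\im\xi=\alpha\}.$$
Let $\pi_\gamma:\mathfrak M_\gamma\to\bE$ be the projection, which is projective. For invariant $\gamma,\alpha$ all of this is defined over $\FF$. Put $\td(\gamma)=\eu{P,\gamma}+\eu{\gamma,I}-\eu{\gamma,\gamma}$.

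\begin{lemma}\label{lem:fibers}
{\rm(a)} If nonempty, $\mathfrak M_\gamma$ and $\bE_\gamma$ are smooth and geometrically irreducible of dimension $\td(\gamma)$.

{\rm(b)} The fiber of $\pi_\gamma$ over $\xi\in\bE_\beta$ is $\Gr_{\gamma-\beta}(\coker\xi)$. The sheaf $R^i\pi_{\gamma*}\Ql$ is geometrically constant on $\bE_\beta$ and vanishes for odd $i$.

{\rm(c)} Let $\gamma,\beta$ be invariant. On the geometric sections of $R^{2j}\pi_{\gamma*}\Ql$ over $\bE_\beta$, Frobenius acts as $|\FF|^j$ times an operator whose $s_0$-th power is the identity.
\end{lemma}
\begin{proof}
If $I'$ is an injective representation of $Q$, then $I'_x\to\bigoplus_{x\to y}I'_y$ is onto at each vertex $x$. Choose a subrepresentation $U$ one vertex at a time, starting from the sinks. Then $U_x$ is any subspace of the preimage of $\bigoplus U_y$, and this preimage has constant dimension. So $\Gr_\gamma(I')$ is empty or is a tower of Grassmann bundles of dimension $\eu{\gamma,I'}-\eu{\gamma,\gamma}$. Now $\mathfrak M_\gamma$ is a vector bundle of rank $\eu{P,\gamma}$ over $\Gr_\gamma(I)$, and $\bE_\gamma$ is its open subset where $\im\xi=U$. This proves (a).

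Since $\coker\xi$ is injective, $\pi_\gamma$ is in the same way a tower of Grassmann bundles over $\bE_\beta$. The cohomology of its fibers is generated by the Chern classes of the tautological bundles $U_x$. These classes are defined globally, which proves (b). Frobenius permutes the classes $c_j(U_x)$ as it permutes the vertices, up to the factor $|\FF|^j$. This proves (c).
\end{proof}

In particular $|\Gr_\gamma(I)(\FF_s)|$ is a polynomial in $v^{-2}=|\FF_s|$. So we can define, with $v$ an indeterminate,
$$S(g,P,I)=\sum_{\gamma\in\NN^n}v^{\td(\gamma)}|\Gr_\gamma(I)(\FF_s)|\,X^{g-\tB\gamma}.$$

\begin{lemma}\label{lem:S}
We have $S(g,P,I)A^{-1}\in X^g+v\cL$.
\end{lemma}
\begin{proof}
Write $g=g'+g''$ with $g'(-)=\eu{P,-}$ and $g''(-)=-\eu{-,I}$. For the map $f:I\to0$ with exponent $g''$, formula \eqref{eq:AX} reads $AX_f=X^{g''}A$. Multiplying $X_f$ on the left by $X^{g'}$ gives
$$S(g,P,I)=v^{-\Lambda(g',g'')}X^{g'}A^{-1}X^{g''}A .$$
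This holds for infinitely many values of $v$, hence identically. Finally, $v^{-\Lambda(g',g'')}X^{g'}Y^\gamma X^{g''}=v^{\eu{P,\gamma}+\eu{\gamma,I}}X^{g-\tB\gamma}$ has a nonnegative exponent of $v$, so \eqref{eq:Ainv} applies.
\end{proof}

\section{Decomposition theorem and Fourier transform}

Fix an isomorphism $\Ql\cong\CC$ and a nontrivial additive character $\psi$ of $\FF$, extended to $\FF_s$ by the trace. Let $\IC_\alpha$ be the intersection complex of $\overline{\bE_\alpha}$, normalized to be $\Ql$ in degree $0$ on $\bE_\alpha$. Let $\cS=\{\alpha\in\NN^n\mid\bE_\alpha\ne\emptyset\}$. For $\alpha\in\cS$ and $v=|\FF_s|^{-1/2}$ define functions on $\bE(\FF_s)$ and $\bV(\FF_s)$ by
$$\varphi_\alpha(\xi)=v^{\td(\alpha)}\operatorname{tr}(\mathrm{Frob}^s\mid\IC_{\alpha,\xi}),\qquad
\hat\varphi_\alpha(f)=\sum_\xi\varphi_\alpha(\xi)\psi(f(\xi)).$$
Note that $0\in\cS$ and $\hat\varphi_0=1$.

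\begin{proposition}\label{prop:expand}
{\rm(a)} On $\bE_\beta(\FF_s)$ we have $\varphi_\alpha=v^{\td(\beta)}p_{\beta\alpha}(v)$, for polynomials $p_{\beta\alpha}$ independent of $s$. Here $p_{\alpha\alpha}=1$, $p_{\beta\alpha}\in v\CC[v]$ for $\beta<\alpha$, and $p_{\beta\alpha}=0$ otherwise.

{\rm(b)} For every $f\in\bV(\FF_s)$ we have $X_f=\sum_{\alpha\in\cS}\hat\varphi_\alpha(f)\,C(g-\tB\alpha)$ at $v=|\FF_s|^{-1/2}$.

{\rm(c)} The element $C(g)$ is supported on $g-\tB\NN^n$.
\end{proposition}
\begin{proof}
Let $\gamma\in\NN^n$. By the decomposition theorem \cite{BBD}, $R\pi_{\gamma*}\Ql$ is geometrically a direct sum of shifted simple perverse sheaves. By Lemma \ref{lem:fibers}(b), the cohomology sheaves of each summand are constant on every $\bE_\beta$ and vanish in odd degrees. So each summand is supported on the closure of a stratum and has trivial local system:
$$R\pi_{\gamma*}\Ql\cong\bigoplus_{\alpha\in\NN^{Q_0}}\bigoplus_j\IC_\alpha[-2j]\otimes V^j_{\gamma\alpha}.$$

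The perverse filtration and the isotypic decomposition of its graded pieces are canonical, so Frobenius respects them. The pieces with non-invariant $\alpha$ are permuted without fixed points and contribute nothing to traces. For $\alpha\in\cS$, the Frobenius module $V^j_{\gamma\alpha}$ is a subquotient of the sections of $R^{2j}\pi_{\gamma*}\Ql$ over $\bE_\alpha$. By Lemma \ref{lem:fibers}(c), $\mathrm{Frob}^s$ has trace $c_jv^{-2j}$ on it, with $c_j$ independent of $s$. The relative hard Lefschetz theorem, for an ample class defined over $\FF$, shows that
$$m_{\gamma\alpha}=\sum_jc_jv^{\td(\gamma)-\td(\alpha)-2j}$$
is bar-invariant. The trace formula gives
\begin{equation}\label{eq:trace}
v^{\td(\gamma)}|\pi_\gamma^{-1}(\xi)(\FF_s)|=\sum_{\alpha\in\cS}m_{\gamma\alpha}\,\varphi_\alpha(\xi).
\end{equation}

Since $\pi_\alpha$ is an isomorphism over $\bE_\alpha$, the sheaf $\mathcal H^{2j}(\IC_\alpha)$ is a Frobenius-stable subquotient of $R^{2j}\pi_{\alpha*}\Ql$. So its trace on $\bE_\beta(\FF_s)$ is also a constant times $v^{-2j}$. For $\beta<\alpha$ it vanishes there unless $2j<\td(\alpha)-\td(\beta)$, by the support condition. This proves (a).

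Put $L_\alpha=\sum_\gamma m_{\gamma\alpha}X^{g-\tB\gamma}$. Let $\beta\in\cS$ and $\xi\in\bE_\beta(\FF_s)$; such $\xi$ exists for large $s$. The projective module $\ker\xi$ and the injective module $\coker\xi$ depend only on $\beta$. They satisfy
$$\eu{\ker\xi,-}-\eu{-,\coker\xi}=(g-\tB\beta)(-),$$
and the function $\td$ formed with them takes the value $\td(\gamma)-\td(\beta)$ at $\gamma-\beta$. So Lemma \ref{lem:fibers}(b) and \eqref{eq:trace} give
$$S(g-\tB\beta,\ker\xi,\coker\xi)=L_\beta+\sum_{\alpha>\beta}p_{\beta\alpha}L_\alpha$$
for all large $s$, hence identically in $v$. By Lemma \ref{lem:S} and descending induction on $\beta$, we have $L_\beta A^{-1}\in X^{g-\tB\beta}+v\cL$. Lemma \ref{lem:char} now yields $L_\beta=C(g-\tB\beta)$. The case $\beta=0$ proves (c).

Finally, the sum of $\psi(f(\xi))$ over $\xi\in\Hom(P,U)$ is $v^{-2\eu{P,U}}$ if $f|_U=0$, and is zero otherwise. So the Fourier transform of the left side of \eqref{eq:trace} is $v^{-g(\gamma)-\eu{\gamma,\gamma}}|\Gr_\gamma(\ker f)|$. This proves (b).
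\end{proof}

For a dense open $\Omega\subseteq\bV$ put
$$(h,h')_\Omega=\frac1{|\bV(\FF_s)|}\sum_{f\in\Omega(\FF_s)}h(f)\overline{h'(f)}.$$
All estimates below are for $s\to\infty$, that is, for $v\to0$.

\begin{proposition}\label{prop:orth}
There is a subset $\cS_0\subseteq\cS$ containing $0$ with the following property. For every sufficiently small dense open $\Omega$, the $\hat\varphi_\alpha$ with $\alpha\notin\cS_0$ vanish on $\Omega(\FF_s)$, and
$$(\hat\varphi_\alpha,\hat\varphi_{\alpha'})_\Omega=\delta_{\alpha\alpha'}+O(v)\qquad(\alpha,\alpha'\in\cS_0).$$
\end{proposition}
\begin{proof}
By the Lang--Weil estimate, $|\bE_\beta(\FF_s)|=v^{-2\td(\beta)}(1+O(v))$ for $\beta\in\cS$, and the other strata have no $\FF_s$-points. Plancherel's formula and Proposition \ref{prop:expand}(a) give
$$(\hat\varphi_\alpha,\hat\varphi_{\alpha'})_\bV=\sum_\xi\varphi_\alpha(\xi)\overline{\varphi_{\alpha'}(\xi)}=\delta_{\alpha\alpha'}+O(v).$$

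Let $r=\dim\bV$. Up to sign, $\varphi_\alpha$ is the trace function of a geometrically simple perverse sheaf of weight $0$. Its Fourier--Deligne transform $\mathcal K_\alpha$ is again geometrically simple and perverse \cite[\S1.3]{La}, has weights at most $r$ \cite{De}, and has trace function $\pm\hat\varphi_\alpha$. Let $\cS_0$ be the set of $\alpha$ for which $\mathcal K_\alpha$ has support $\bV$, and take $\Omega$ disjoint from the other supports.

Let $\alpha\in\cS_0$. The sheaf $\mathcal H^{i-r}(\mathcal K_\alpha)$ has weights at most $i$, so its traces are $O(v^{-i})$. It vanishes for $i<0$, and for $i>0$ its support has codimension greater than $i$. For $i=0$ we use instead that $\bV\setminus\Omega$ has positive codimension. Hence the points outside $\Omega$ contribute $O(v^2)$ to $(\hat\varphi_\alpha,\hat\varphi_\alpha)_\bV$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

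\section{The proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Over a dense open $\Omega\subseteq\bV$ the $N_f$ form an algebraic family of graded $\Gamma$-modules with constant dimension vectors. There the vector $u_f$ of \eqref{eq:seedchar} has a constant value $u$. By Proposition \ref{prop:expand}(c) and Lemma \ref{lem:seed}, the exponents of $C_a$ in the seed $t$ lie in $u-\tB_t\ZZ^n$. Fix $\nu\in\ZZ^n$, and let $Z\to\Omega$ be the variety of graded submodules of dimension vector $\nu$.

Partition $Z$ into smooth connected locally closed subvarieties over $\FF$. The graded dimension vector, and hence $\Delta$, is constant on each piece. A piece that is not geometrically connected has $\FF_s$-points only when $s$ is divisible by a certain integer greater than $1$. We make $s_0$ divisible by these integers and discard those pieces. After shrinking $\Omega$, the remaining pieces $Z_1,\dots,Z_l$ dominate $\Omega$, the fibers of $Z_i$ have dimension at most $z_i=\dim Z_i-\dim\Omega$, and Proposition \ref{prop:orth} applies.

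Let $\lambda_\alpha\in\ZZ[v^{\pm1}]$ be the coefficient of $X_t^{u-\tB_t\nu}$ in $C(g-\tB\alpha)$, so that $\lambda_0=e_t(\nu)$. Conjugate the identity of Proposition \ref{prop:expand}(b) by $A_-$ and take the coefficient of $X^{G(u-\tB_t\nu)}$. By Lemma \ref{lem:seed} and \eqref{eq:seedchar}, for $f\in\Omega(\FF_s)$,
\begin{equation}\label{eq:key}
h(f):=\sum_{i=1}^lv^{\Delta(Z_i)}|Z_{i,f}(\FF_s)|=\sum_{\alpha\in\cS_0}\lambda_\alpha(v)\hat\varphi_\alpha(f).
\end{equation}
The Gram matrix of the $\hat\varphi_\alpha$ tends to the identity, so for large $s$
\begin{equation}\label{eq:L2}
\sum_{\alpha\in\cS_0}|\lambda_\alpha(v)|^2\le2(h,h)_\Omega .
\end{equation}
If $l=0$, then $h=0$ and therefore $e_t(\nu)=0$. This covers all $\nu\notin\NN^n$.

Suppose that $l>0$. Let $\omega=\max_i(2z_i-\Delta(Z_i))$, and let $\kappa$ be the number of $i$ that attain this maximum. We have $|Z_{i,f}(\FF_s)|=O(v^{-2z_i})$ uniformly in $f$. So $h=O(v^{-\omega})$, and \eqref{eq:L2} gives $\lambda_\alpha(v)=O(v^{-\omega})$ for all $\alpha\in\cS_0$. Pairing \eqref{eq:key} with $\hat\varphi_0=1$ now gives
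$$(h,1)_\Omega=\lambda_0(v)+O(v^{1-\omega}).$$
On the other hand, by the Lang--Weil estimate,
$$(h,1)_\Omega=\sum_iv^{\Delta(Z_i)}\frac{|Z_i(\FF_s)|}{|\bV(\FF_s)|}=\kappa v^{-\omega}+O(v^{1-\omega}).$$
So the lowest term of $e_t(\nu)$ is $\kappa v^{-\omega}$. By bar-invariance its leading term is $\kappa v^\omega$. This proves (ii).

The same two estimates show that the image of $Z_1(\FF_s)$ is a proportion of $\Omega(\FF_s)$ bounded away from zero. It remains to pass from graded to arbitrary submodules. If $L\subseteq N_f$ is any submodule, then the direct sum of its projection to $N_f^0$ and of $L\cap N_f^1$ is a graded submodule with the same dimension vector. This proves (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sym}]
By the last argument, the general $N_f$ has a submodule of dimension vector $\nu$ if and only if $Z\to\Omega$ is dominant. If it is not dominant, then $l=0$. Suppose that it is. Since all $d_k=1$, we may replace $\FF$ by any finite extension. So we may assume that a dominant component of $Z$ is geometrically irreducible, and then $l>0$.
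\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:acyclic}]
Here $u=g$, and $Z$ is the restriction to $\Omega$ of
$$Z_\gamma=\{(U,f)\in\Gr_\gamma(I)\times\bV: f|_U=0\}.$$
This is a vector bundle over $\Gr_\gamma(I)$. So it is empty, or geometrically irreducible of dimension $\dim\bV+\Delta(\gamma,0)$. By Theorem \ref{main}, $e(\gamma)\ne0$ if and only if the proper map $Z_\gamma\to\bV$ is onto, and then $e(\gamma)$ is monic of degree $\Delta(\gamma,0)$. From \eqref{eq:g} we get $g(\gamma)=\sum_id_i[a_i]_+\gamma_i-\eu{\gamma,\mu}$. Hence $\Delta(\gamma,0)=\eu{\gamma,\mu-\gamma}$ for $0\le\gamma\le\mu$.

By its standard injective resolution, every representation of $Q$ of dimension vector $\mu$ is the kernel of some $f\in\bV(\overline\FF)$. The $f$ with $\dimv\ker f=\mu$ correspond bijectively to a nonempty open subset of $Z_\mu$. As $\dim Z_\mu=\dim\bV$, they are dense in $\bV$. So $Z_\gamma\to\bV$ is onto if and only if every representation of $Q$ of dimension vector $\mu$ has a subrepresentation of dimension vector $\gamma$. Denote this relation on $\NN^{Q_0}$ by $\gamma\hookrightarrow_Q\mu$.

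Schofield \cite[Theorems 3.3 and 5.4]{Sch} proved that, for $\gamma\le\mu$, we have $\gamma\hookrightarrow_Q\mu$ if and only if $\eu{\gamma',\mu-\gamma}\ge0$ for all $\gamma'\hookrightarrow_Q\gamma$; see \cite{CB} for arbitrary characteristic. The $\gamma'\hookrightarrow_Q\gamma$ are exactly the dimension vectors of the subrepresentations of one general representation. The subrepresentations that minimize the additive function $\eu{-,\mu-\gamma}$ are closed under sums. So there is a largest minimizing $\gamma'$, and it is invariant when $\gamma$ and $\mu$ are. Thus it suffices to test invariant $\gamma'$, and by induction $\hookrightarrow_Q$ restricts to $\hookrightarrow$ on $\NN^n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rank2}]
We have $b_{12}=-b$, $b_{21}=c$, $(d_1,d_2)=(c,b)$ and $C[a_1,a_2]=C_{(-a_1,-a_2)}$. So $\mu=(a_1,a_2)$, $g=(-a_1,ca_1-a_2)$ and
$$\eu{\alpha,\beta}=c\alpha_1\beta_1+b\alpha_2\beta_2-bc\,\alpha_2\beta_1 .$$
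The index $(p,q)$ corresponds to $\gamma=(a_1-q,p)$, and $\eu{\gamma,\mu-\gamma}=D(p,q)$. By hypothesis $\eu{\mu,\mu}\le0$. Clearly $\gamma\hookrightarrow\mu$ implies $D(p,q)\ge0$. By Corollary \ref{cor:acyclic} it remains to prove the converse. For $b=c$ this is \cite[Proposition 3.4]{Re}.

Put $\lambda=\mu-\gamma$. Suppose that $\eu{\gamma,\lambda}\ge0$, but $\eu{\gamma',\lambda}<0$ for some $\gamma'\hookrightarrow\gamma$. With $\gamma''=\gamma-\gamma'$ we have $\eu{\gamma',\gamma''}\ge0$ and $\eu{\gamma'',\lambda}>0$. In particular $\gamma',\gamma'',\lambda$ are nonzero. Let $x,y,z\in[0,\infty]$ be their slopes, the slope of $\alpha$ being $\alpha_2/\alpha_1$. The three inequalities give
$$\frac1{bx}+\frac yc\ge1,\qquad\frac1{by}+\frac zc\ge1,\qquad\frac1{bx}+\frac zc<1 .$$
Hence $z<y<x$. The slope $w$ of $\mu=\gamma'+\gamma''+\lambda$ lies in $[z,x]$. Compare with the first inequality if $w\ge y$, and with the second if $w\le y$. In both cases $\frac1{bw}+\frac wc>1$. This means $\eu{\mu,\mu}>0$, a contradiction.
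\end{proof}

\section{Examples}

The first two examples use only the definition of the triangular basis. We write $[r]_w$ and $\qb rl_w$ for the bar-invariant quantum integers and binomial coefficients.

\subsection{Proof of Proposition \ref{prop:neg}(a)}
Let $(b,c)=(2,3)$. The standard monomial $v^{a_1a_2}(X_1')^{a_1}(X_2')^{a_2}$ has the coefficient $v^{6pq}\qb{a_2}p_{v^2}\qb{a_1}q_{v^3}$ at $(p,q)$. This is bar-invariant when $pq=0$, so no correction is made there. Hence $e(1,1)$ is the bar-invariant Laurent polynomial congruent to $v^6[a_2]_{v^2}[a_1]_{v^3}$ modulo $v\ZZ[v]$. For $(a_1,a_2)=(3,4)$ this gives the stated polynomial.

For $(a_1,a_2)=(2,3)$ we have $v^6[3]_{v^2}[2]_{v^3}=v^{-1}+v^3+v^5+v^7+v^9+v^{13}$, so $e(1,1)=v^{-1}+v$. Therefore the coefficient of $C[0,0]$ in the product $v^6C[2,0]\,C[0,3]$ is
$$-v+v^3+v^5+v^7+v^9+v^{13}.$$

\subsection{Proof of Proposition \ref{prop:neg}(b)}
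Take principal coefficients and
$$B=\begin{bmatrix}0&-3&-1\\2&0&0\\1&0&0\end{bmatrix},\qquad(d_1,d_2,d_3)=(2,3,2),\qquad a=(-7,-4,-2,0,0,0).$$
For $k\in\NN^3$ put $X(k)=X^{g-\tB(7-k_1,k_2,k_3)}$ and $\mu(k)=[(7-3k_2-k_3,\,4-2k_1,\,2-k_1)]_+$. By the quantum binomial theorem, for each $k$ there is a standard monomial of the form
$$E(k)=\sum_{l\in\NN^3}m_{\mu(k)}(l)X(k+l),\qquad
m_\mu(l)=v^{6l_1l_2+2l_1l_3}\qb{\mu_1}{l_1}_{v^2}\qb{\mu_2}{l_2}_{v^3}\qb{\mu_3}{l_3}_{v^2},$$
and $E(0)=E_a$. Thus $C_a=\sum_k\kappa(k)E(k)$, where $\kappa(0)=1$ and the other $\kappa(k)\in v\ZZ[v]$ are determined recursively by the bar-invariance of the coefficient of $X(k)$,
$$c(k)=\sum_{k'\le k}\kappa(k')\,m_{\mu(k')}(k-k').$$
Write $m=m_{(7,4,2)}$, and abbreviate $(k_1,k_2,k_3)$ to $k_1k_2k_3$. For $k\ne0$ we have $\kappa(k)=0$ if $k_1=0$ or $k_2=k_3=0$. Next:

$\bullet$ $m(101)=(1+v^4)[7]_{v^2}$, so $\kappa(101)=-v^{12}-v^{16}$.

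$\bullet$ In $m(110)=v^6[7]_{v^2}[4]_{v^3}$ the coefficients of $v^{-5},v^{-3},v^{-1},v$ are $1,2,1,2$. So $\kappa(110)=-v+O(v^2)$.

$\bullet$ $c(111)=(1+v^4)m(110)+\kappa(110)+\kappa(101)[2]_{v^3}+\kappa(111)$. Without the last term, the coefficients of $v^{-1}$ and $v$ are $2$ and $3$. So $\kappa(111)=-v+O(v^2)$.

Now take $k=221$. We have
$$m(221)=v^{28}\qb72_{v^2}\qb42_{v^3}[2]_{v^2}=v^{-6}+2v^{-2}+1+O(v).$$
The factors $m_{\mu(k')}(k-k')$ for the remaining $k'$ with $k'_1=1$ are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$k'$&$110$&$111$&$101$&$120$&$121$\\\hline
factor&$v^8[4]_{v^2}[2]_{v^3}$&$v^6[3]_{v^2}[2]_{v^3}$&$v^{12}[6]_{v^2}$&$v^2$&$0$\\\hline
lowest term&$v^{-1}$&$v^{-1}$&$v^2$&$v^2$&none\\\hline
\end{tabular}
\end{center}
For $k_1'=2$ the factor vanishes unless $k'=k$. So $c(221)=v^{-6}+2v^{-2}+(1-2)+O(v)$, and bar-invariance gives $c(221)=v^{-6}+2v^{-2}-1+2v^2+v^6$.

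\subsection{The role of rational points}\label{ex:rat}
Let $(d_1,d_2,d_3)=(1,2,1)$, $b_{21}=1$, $b_{32}=2$, $b_{31}=0$ and $\mu=(2,1,2)$. The quiver $Q$ consists of two paths $3\to2'\to1$ and $3\to2''\to1$. Its general representation of dimension vector $\mu$ is the sum $M'\oplus M''$ of the two uniserial representations along these paths. It has no subrepresentation with an invariant dimension vector $\gamma$ such that $\gamma_1=\gamma_3=1$.

Mutation at $2$ gives a seed that is not acyclic. Here $\cF$ consists of the modules supported at $2$, and $A_-=\EE_2$. Conjugation by $\EE_2$ changes only $\gamma_2$. So by Corollary \ref{cor:acyclic}, the coefficient of $X^{g-\tB(1,1,1)}$ in $A_-C_aA_-^{-1}$ is zero. Over $\overline\FF$, however, the nonsplit extension $U^+$ of $M'$ by the simple representation at $2''$ gives a reduced orthogonal pair with $\alpha=(1,1,1)$ and $\beta=0$. Thus Corollary \ref{cor:sym} fails for general symmetrizers.

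\section{Some technical proofs}

\subsection{Proof of Lemma \ref{lem:std}}\label{pf:std}
First fix $k$ and put $w=v^{d_k}$. Let $c\ge0$, let $x\in\ZZ^m$ satisfy $r=x_k\ge0$, and put $y=c\epsilon_k'+x$. Let $W$ be the product $(X_k')^cX^x$, rescaled by a power of $v$ so that $X^y$ has coefficient $w^{cr}$. We claim that
\begin{equation}\label{eq:rankone}
W\EE_k^{-1}=\sum_{p\ge0}\kappa_pX^{y-pb_k},\qquad\kappa_p\in\ZZ[[v]],
\end{equation}
and that this sum lies in $X^y+v\cL$ if $cr=0$.

The product formula for $\EE_k$ gives $X_k'=\EE_k^{-1}X^{\epsilon_k'}\EE_k$ and $\EE_kX^x\EE_k^{-1}=\sum_l\qb rl_wX^{x-lb_k}$. Hence
$$W\EE_k^{-1}=\Big(\sum_{l=0}^cw^{r(c-l)}\qb cl_wX^{y-lb_k}\Big)\EE_k^{-1}
=\EE_k^{-1}\sum_{l=0}^rw^{c(r-l)}\qb rl_wX^{y-lb_k}.$$
In both sums the $l$-th coefficient has order $(c-l)(r-l)$ in $w$, and every exponent $z=y-lb_k$ has $z_k=r-c$. If $r\ge c$, use the first expression and $X^z\EE_k^{-1}\in X^z+v\cL$. If $r\le c$, use the second expression and $\EE_k^{-1}X^z\in X^z+v\cL$. When $cr=0$, the chosen sum has only the term $l=0$. This proves the claim.

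Now let $x\in\ZZ^m$ satisfy $x_1,\dots,x_k\ge0$, and put $y=x+\sum_{i\le k}\mu_i\epsilon_i'$. Let $W_k(x)$ be the product $(X_1')^{\mu_1}\cdots(X_k')^{\mu_k}X^x$, rescaled so that $X^y$ has coefficient $v^{\sum_{i\le k}d_i\mu_ix_i}$. We show by induction on $k$ that $W_k(x)\EE_k^{-1}\cdots\EE_1^{-1}$ lies in $\cL$, and that it lies in $X^y+v\cL$ if $\mu_ix_i=0$ for all $i\le k$. The case $k=0$ is trivial.

Apply \eqref{eq:rankone} with $c=\mu_k$, and put $x^{(p)}=x+\mu_k\epsilon_k'-pb_k$. For $i<k$ we have $x_i^{(p)}=x_i-pb_{ik}\ge0$ and
$$\Lambda(\mu_i\epsilon_i',-pb_k)=p\mu_id_kb_{ki}=d_i\mu_i(x_i^{(p)}-x_i).$$
So the normalizations match, and
$$W_k(x)\EE_k^{-1}=\sum_{p\ge0}\kappa_pW_{k-1}(x^{(p)}).$$
Since $x_i^{(0)}=x_i$ for $i<k$, both assertions follow from the inductive hypothesis.

Finally let $x=a+\sum_k\mu_k\epsilon_k$. Then $\mu_kx_k=0$ for all $k$, so $X^x$ quasi-commutes with each $(X_k')^{\mu_k}$. Hence $E_a=W_n(x)$, and the lemma follows.\qed

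\subsection{Proof of Lemma \ref{lem:graded}}\label{pf:graded}
Write $U_{\rm tor}$ for the torsion part of a module $U$. We have $H^0_\cB(M)=M^+_{\rm tor}$ and $H^0_\cB(FM)=(M^-/M^-_{\rm tor})[1]$. In $\cB$, the class $\cT$ is closed under subobjects and $\cF[1]$ is closed under quotients. By looking at cones, we see that a map in $\cT$ is a monomorphism of $\cB$ if and only if its kernel lies in $\cF$. Likewise, the shift of a map in $\cF$ is an epimorphism of $\cB$ if and only if its cokernel lies in $\cT$.

By Theorem \ref{thm:silting}, the $\Gamma^0$-submodules $L^0\subseteq N_f^0$ and $L^1\subseteq N_f^1$ therefore correspond to the isomorphism classes of maps $\phi^+$ and $\phi^-$ that satisfy the conditions of reducedness. The correspondence is given by
$$L^0=\Hom(T,U^+),\qquad N_f^1/L^1=\Hom(T,U^-[1]).$$
This gives \eqref{eq:ab}.

Put $\theta=\phi^-\circ\tau^{-1}\phi^+$. It remains to show that $L^0\Gamma^1\subseteq L^1$ if and only if $\theta=0$. The inclusion says that
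$$T\xrightarrow{\ \eta\ }FT\xrightarrow{\ F\iota\ }FU^+\xrightarrow{\ \theta[1]\ }U^-[1]$$
vanishes for all $\eta$ and all $\iota:T\to U^+$. This holds if $\theta=0$.

Conversely, assume the inclusion. The object $FT$ has cohomology in negative degrees, so it lies in the aisle, while $U^-[1]\in\cB$. A map $FT\to U^-[1]$ thus factors through $H^0_\cB(FT)$, and it vanishes as soon as $\Hom(T,-)$ kills it. Hence $\theta\circ\tau^{-1}\iota=0$ for all $\iota$. Since $H$ is hereditary, $H^0(T)$ is a direct summand of $T$. So $\theta\circ\tau^{-1}\rho=0$ for a surjection $\rho:H^0(T)^{\oplus r}\to U^+$. By Serre duality, $\theta$ is a linear form on $\Ext^1(U^-,U^+)$, and we have shown that it vanishes on the image of $\Ext^1(U^-,\rho)$. This last map is onto because $H$ is hereditary. So $\theta=0$.\qed

\end{document}
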